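\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theor}{Theorem}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Limit laws for Sudler products at a prescribed stage on fractal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We find the limit distribution of the Sudler product $P_N(\alpha)=\prod_{n\le N}|2\sin\pi n\alpha|$ when $\alpha$ is drawn from a fractal and $N\to\infty$ through all integers, with no averaging over $N$. If $\alpha$ has bounded partial quotients and is distributed according to Hausdorff measure, then $P_N(\alpha)/\sqrt N$ is asymptotically log-normal. If $\alpha$ is distributed according to a self-similar measure, for instance the Cantor measure, then $\log P_N(\alpha)/\log N$ tends to the Cauchy law with centre $1/2$ and scale $21\zeta(3)/(4\pi^3)$. Consequently, the numbers whose Sudler products stay away from zero along a given sequence of stages form a null set for all these self-similar measures, while they have full Hausdorff dimension if the sequence is lacunary.
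\end{abstract}
\maketitle

\section{Introduction and statement of results}

The Sudler product of a real number $\alpha$ at stage $N$ is
\[
P_N(\alpha):=\prod_{n=1}^N|2\sin\pi n\alpha|.
\]
Erd\H os and Szekeres \cite{ES} proved that the set
\[
S:=\{\alpha\in[0,1):\liminf_{N\to\infty}P_N(\alpha)>0\}
\]
has Lebesgue measure zero. Lubinsky \cite{Lub} showed that its elements are badly approximable, and it contains $(\sqrt5-1)/2$ by \cite{GKN}. Let $E_K$ be the set of irrationals in $[0,1)$ whose partial quotients are all at most $K$. Gayfulin and Hauke \cite{GH} proved that $1\ll_\alpha P_N(\alpha)\ll_\alpha N$ for every $\alpha\in E_3$, and that $0.7056\le\dim_HS\le0.8677$.

These results concern extreme values, which occur at stages tailored to $\alpha$. Borda \cite{Bor} studied a random stage instead. Following Beck \cite{Beck}, he proved a central limit theorem for $\log P_N(\alpha)$ when $\alpha=[0;a,a,\ldots]$ is fixed and $N$ is uniform in a long interval. Neither approach describes the product at a stage given in advance, such as $N=10^k$.

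The model for a result at a given stage is Kesten's Cauchy law \cite{Kes} for the discrepancy of $x+n\alpha$, $n\le N$, where $x$ and $\alpha$ are independent and uniform. See \cite{DF} for higher dimensions, \cite{DS} for a random stage, \cite{LL} for asymmetric logarithmic singularities, and \cite{BFH} for related Diophantine sums. In Kesten's setting the starting point $x$ supplies random phases. The Sudler product has no such parameter, and $S$ carries only singular measures. We show that the randomness of $\alpha$ alone is enough, even on a fractal.

For $K\ge2$, let $\mu_K$ be the normalized Hausdorff measure on $E_K$ in dimension $\dim_HE_K$. By \cite{GH}, the measures $\mu_2$ and $\mu_3$ are carried by $S$.

\begin{theor}\label{thm_gauss}
For every $K\ge2$ there is a constant $\sigma_K>0$, given by \eqref{sigma}, such that for all $t\in\R$,
\[
\lim_{N\to\infty}\mu_K\Bigl\{\alpha:\frac{\log P_N(\alpha)-\frac12\log N}{\sigma_K\sqrt{\log N}}\le t\Bigr\}=\frac1{\sqrt{2\pi}}\int_{-\infty}^te^{-x^2/2}\,dx .
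\]
\end{theor}

We call a probability measure $\mu$ on $\R$ \emph{self-similar} if $\mu=\sum_{i=1}^d\lambda_i(\phi_i)_*\mu$, where $\lambda_i>0$, $\sum\lambda_i=1$, and the affine maps $\phi_i$ have slopes $r_i\in(0,1)$ and no common fixed point. No separation condition is imposed. Examples are the middle-third Cantor measure and Lebesgue measure on $[0,1]$.

\begin{theor}\label{thm_cauchy}
Let $\mu$ be self-similar and let $\kappa:=21\zeta(3)/(4\pi^3)=0.2035\ldots$. Then for all $t\in\R$,
\[
\lim_{N\to\infty}\mu\{\alpha:P_N(\alpha)\le N^t\}=\frac12+\frac1\pi\arctan\frac{t-1/2}{\kappa}.
\]
\end{theor}

For example, at every large stage about $12.3\%$ of the Cantor set satisfies $P_N(\alpha)\le1$. Since there are no exceptional stages, we can treat the analogue of $S$ along an arbitrary infinite set $\mathcal N=\{N_1<N_2<\cdots\}\subseteq\mathbb N$, namely
\[
S_{\mathcal N}:=\{\alpha\in\R:\liminf_{k\to\infty}P_{N_k}(\alpha)>0\}.
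\]

\begin{theor}\label{thm_dim}
\begin{enumerate}
\item For every infinite $\mathcal N$, every self-similar $\mu$ and $\mu$-almost every $\alpha$, the sequence $\log P_{N_k}(\alpha)/\log N_k$ is unbounded both above and below. In particular $\mu(S_{\mathcal N})=0$.
\item If $\inf_kN_{k+1}/N_k>1$, then $P_{N_k}(\alpha)=N_k^{1/2+o(1)}$ for $\mu_K$-almost every $\alpha$ and every $K\ge2$. In particular $\dim_HS_{\mathcal N}=1$.
\end{enumerate}
\end{theor}

\subsection*{Remarks on the theorems and open questions}
\begin{itemize}
\item The Fourier transform of the Cantor measure does not decay along the powers of $3$. Theorem \ref{thm_cauchy} nevertheless holds for $N=3^k$. The frequencies that matter are $Nq$, where $q$ is the denominator of a convergent of $\alpha$, and these are random enough to avoid the resonances.
\item Write $T=\log N$. The amplitude belonging to a denominator $q\approx e^j$ is determined by $\alpha$ to precision $e^{-2j}$. Its phase $Nq\alpha$ is determined only at the finer precision $e^{-T-j}$. This delay replaces the random starting point and gives $\log P_N$ a martingale structure.
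\item Several ingredients are borrowed. The Fourier expansion and the Diophantine sum giving the variance appear in \cite{Bor}. The passage from a Poisson process to a Cauchy law follows \cite{DF}. We also use the equidistribution theorem of B\'enard, He and Zhang \cite{BHZ}, and Kaufman's method \cite{Kau,QR}.
\item We do not characterize $S$ or determine its dimension. We also leave open the rates of convergence, and whether Theorem \ref{thm_gauss} holds for digit sets of dimension at most $1/2$.
\end{itemize}

\subsection*{Structure of the paper}
Section \ref{prereq} fixes notation and states the results we quote. Section \ref{ideas} states four lemmas and derives the theorems from them. These lemmas are proved in Sections \ref{expansion}--\ref{poisson}. The Appendix contains a version of Kaufman's estimate that is uniform over cylinders.

\section{Notation and prerequisites}\label{prereq}

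\subsection*{Notation}
Throughout, $\alpha$ is a random variable with law $\mu$. In \emph{Case I} we have $\mu=\mu_K$, and in \emph{Case II} the measure $\mu$ is self-similar. Implied constants, and the small constants $c>0$, may depend on $\mu$. We write $e(x)=e^{2\pi ix}$ and $\widehat\nu(\xi)=\int e(\xi x)\,d\nu(x)$, and $\|x\|$ is the distance from $x$ to $\Z$. The notation $m\sim j$ means $e^{j-1}<m\le e^j$.

The stage $N$ is large, and
\[
T=\log N,\quad D=\lceil(\log T)^4\rceil,\quad W=e^{\sqrt D},\quad j_0=D^3,\quad j_1=\lfloor T\rfloor-D^3,\quad M=\frac{e^{j_1}}{2T}.
\]
A quantity is \emph{negligible} if it is $O(W^{-c})$ for some $c>0$. It stays negligible after multiplication by a fixed power of $T$. A random variable is negligible if its $L^1$-norm is, and an event is negligible if its probability is.

\subsection*{Small denominators}
Put $w_m=w_m(\alpha):=1/(m\|m\alpha\|)$. If $w_h\le V$ for all $h\le H$, then the points $h\alpha$ with $0\le h\le H$ are $1/(VH)$-separated modulo $1$. Hence, using a dyadic decomposition for the second bound,
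\begin{equation}\label{spacing}
\#\{1\le m\le H:\|m\alpha\|\le y\}\ll VHy,\qquad\sum_{m\le H}w_m\ll V\log^2(2H).
\end{equation}
Let $\tilde w_m:=w_m$ if $w_h\le4W$ for all $h\le m$, and $\tilde w_m:=0$ otherwise. Then always
\begin{equation}\label{total}
\sum_{m\le N}\tilde w_m\ll WT^2.
\end{equation}
Let $\G$ be the event that $w_h\le W$ for all $h\le N$. In Case I we have $w_h\le K+2$ for all $h$, so $\G$ always holds.

\subsection*{Cylinders}
We realize $\alpha$ as $\lim_n\phi_{i_1}\circ\cdots\circ\phi_{i_n}(0)$ for a random sequence of digits. In Case II the digits are independent with law $(\lambda_i)$. In Case I they are the partial quotients, and $\phi_i(x)=1/(i+x)$.

For a finite word $u$ let $\phi_u$ be the corresponding composition, and let $\mu_u$ be the law of $\alpha$ given that the digits begin with $u$. Put $r_u=\phi_u'$ in Case II. In Case I put $r_u=q_u^{-2}$, where $q_u$ is the continuant of $u$. For $s\ge0$ let $\F_s$ be the $\sigma$-algebra generated by the shortest initial word $u$ with $r_u\le e^{-s}$. We call these words the atoms of $\F_s$. For each of them $r_u\asymp e^{-s}$, and the support of $\mu_u$ has diameter $O(e^{-s})$.

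In Case I put $\delta=\dim_HE_K$. Then $\delta>1/2$ by \cite{Good}, and $\delta\to1$ as $K\to\infty$ by \cite{Jar}. We use the following standard facts \cite{MU}. The measure $\mu$ is equivalent to an ergodic invariant measure of the Gauss map. It satisfies $\mu(I)\ll|I|^\delta$ for intervals $I$, and $\mu(\phi_u(B))=\int_B|\phi_u'|^\delta\,d\mu$ for Borel sets $B\subseteq E_K$.

In Case II there is $\gamma>0$ with $\mu(I)\ll|I|^\gamma$ for all intervals \cite[Proposition 2.2]{FL}. Majorizing by a Fej\'er kernel gives
\begin{equation}\label{average}
\int_{-X}^X|\widehat\mu(\xi)|^2\,d\xi\ll X^{1-\gamma}\qquad(X\ge1).
\end{equation}

\subsection*{Lattices}
Let $\mathcal X=\mathrm{SL}_2(\R)/\mathrm{SL}_2(\Z)$ be the space of unimodular lattices, with its Haar probability measure and the metric induced by a right-invariant Riemannian metric. Put
\[
\mathbf a(t)=\begin{pmatrix}t^{1/2}&0\\0&t^{-1/2}\end{pmatrix},\qquad\mathbf u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},
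\]
\[
\Lambda_j=\mathbf a(e^{2j})\mathbf u(\alpha)\Z^2=\{(e^j(m\alpha-p),e^{-j}m):m,p\in\Z\}\qquad(j\ge0\text{ real}).
\]
Let $\ell(\Lambda)$ be the length of a shortest nonzero vector of $\Lambda$. The injectivity radius at $\Lambda$ is $\gg\ell(\Lambda)^2$. We write $\|f\|_{\mathrm{Lip}}$ for the sum of the supremum norm and the Lipschitz constant.

\begin{prop}[{\cite[Theorem B]{BHZ}}]\label{bhz}
Let $\mu$ be self-similar. For all $t>1$, all $\Lambda\in\mathcal X$ and all bounded Lipschitz functions $f$,
\[
\int f(\mathbf a(t)\mathbf u(x)\Lambda)\,d\mu(x)=\int_{\mathcal X}f+O\bigl(\ell(\Lambda)^{-2}\|f\|_{\mathrm{Lip}}\,t^{-c}\bigr).
\]
\end{prop}

In \cite{BHZ} this is stated for smooth $f$, with the $C^1$-norm and the injectivity radius. The form above follows by mollification. Since $\mathbf a(e^{2j})\mathbf u(\phi_u(x))=\mathbf a(e^{2j}r_u)\mathbf u(x)\mathbf a(1/r_u)\mathbf u(\phi_u(0))$, it gives in Case II, for $0\le s\le2j$,
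\begin{equation}\label{mixing}
\E[f(\Lambda_j)\mid\F_s]=\int_{\mathcal X}f+O\bigl(\ell(\Lambda_{s/2})^{-2}\|f\|_{\mathrm{Lip}}\,e^{-c(2j-s)}\bigr).
\end{equation}

Suppose $\chi:\R^2\to[0,1]$ is $L$-Lipschitz and vanishes outside the disc of radius $R$ about the origin. Let $f_\chi(\Lambda)$ be the maximum of $\chi$ over the nonzero vectors of $\Lambda$, and $f_\chi^*(\Lambda)$ the maximum over the primitive vectors. Both functions are $O(LR)$-Lipschitz. By Siegel's mean value formula, $\int f_\chi\le\int\chi$. If no lattice has two primitive vectors in the support of $\chi$, the same formula gives $\int f^*_\chi=\frac6{\pi^2}\int\chi$.

\section{The main ideas -- the theorems deduced from four lemmas}\label{ideas}

We first freeze the amplitudes. For each integer $j$ with $j_0<j\le j_1$ and each atom $u$ of $\F_{2j+D}$, choose a point in the support of $\mu_u$. This defines an $\F_{2j+D}$-measurable variable $\alpha_j$ with $|\alpha-\alpha_j|\ll e^{-2j-D}$. For $m\sim j$ put
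\[
w_m^*:=w_m(\alpha_j),\qquad c_m:=e^{-m/M}\,\frac{\cot(\pi m\alpha_j)+i}{2m}
\]
if $w_h(\alpha_j)\le2W$ for all $h\le2e^j$, and $w_m^*:=c_m:=0$ otherwise. Note that $1/w_h(\alpha)-1/w_h(\alpha_j)\ll e^{-D}$ for $h\le2e^j$. So on $\G$ the first alternative always occurs, and
\begin{equation}\label{freeze}
w_m^*\ne0\quad\Longrightarrow\quad w_m^*=w_m\bigl(1+O(We^{-D})\bigr)\ \text{ and }\ \tilde w_h=w_h\text{ for all }h\le2m.
\end{equation}

We call a family $b=(b_m)$ of complex random variables, indexed by $e^{j_0}<m\le e^{j_1}$, \emph{admissible} if $|b_m|\le w_m^*$ and $b_m$ is $\F_{2j+D}$-measurable for $m\sim j$. The family $\mathbf c=(c_m)$ is admissible. We set
\[
Y(b):=\sum_m\operatorname{Im}\bigl(b_me(Nm\alpha)\bigr).
\]

\begin{lem}\label{lem_exp}
Let $A:=2+\max\{w_h:h\le e^{j_0}\text{ or }e^{j_1}W^{-3}\le h\le N\}$. On $\G$ we have
\[
\log P_N(\alpha)=\tfrac12T-Y(\mathbf c)+O(AD^6).
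\]
\end{lem}

The next lemma is the key step. It says that the phases are orthogonal, even conditionally.

\begin{lem}\label{lem_orth}
Let $b$ be admissible with $b_m=0$ for $m\le e^l$, and let $0\le s\le T+l-2D^2$. Then
\[
\E[Y(b)\mid\F_s]\qquad\text{and}\qquad\E\Bigl[Y(b)^2-\frac12\sum_m|b_m|^2\Bigm|\F_s\Bigr]
\]
are negligible, uniformly in $b$, $l$ and $s$.
\end{lem}

The last two lemmas concern Case II.

\begin{lem}\label{lem_count}
In Case II the following hold.
\begin{enumerate}
\item[(a)] Uniformly in $j\ge0$, we have $\PP(\ell(\Lambda_j)\le\varepsilon)\ll\varepsilon^c$ and $\PP(\max_{h\sim j}w_h\ge V)\ll V^{-c}$. In particular, the complement of $\G$ is negligible.
\item[(b)] Let $D^3/2\le j\le T$, and let $I\subseteq(e^{j-1},e^j]$ be an interval with $|I|\gg e^{j-2D^2}$. Then
\[
\E\,\#\{h\in I:\tilde w_h\ge1/R\}\ll\begin{cases}R|I|e^{-j}&\text{if }0<R\le e^{2D^2},\\WR|I|e^{-j}&\text{if }R>e^{2D^2}.\end{cases}
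\]
\end{enumerate}
\end{lem}

\begin{lem}\label{lem_poisson}
In Case II, consider the points
\[
(y,\theta)=\bigl(Tq(q\alpha-p),\,Nq\alpha\bigr)\in\R\times\R/\Z,
\]
where $p/q$ runs over the reduced fractions with $e^{j_0}<q\le e^{j_1}$. As $N\to\infty$, they converge in distribution to the Poisson process of intensity $\frac6{\pi^2}\,dy\,d\theta$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm_gauss}]
By \eqref{spacing}, there are $O(R)$ integers $m\sim j$ with $w_m\ge1/R$. Thus for $R\ge1$,
\begin{equation}\label{perscale}
\sum_{m\sim j}w_m^2\ll1,\qquad\sum_{m\sim j,\ w_m\le1/R}w_m^2\ll\frac1R,\qquad\sum_{m\sim j,\ w_m\ge1/R}w_m\ll\log2R.
\end{equation}
The same holds for $w_m^*$, since $\alpha_j\in E_K$.

\emph{The variance.} Let $p_k/q_k$ be the convergents of $\alpha=[0;a_1,a_2,\ldots]$, and put $\xi_k=[a_{k+1};a_{k+2},\ldots]$ and $\eta_k=q_{k-1}/q_k$. For $m\ge1$ let $p$ be the integer nearest to $m\alpha$. Apart from $O(1)$ values of $m$, the fraction $p/m$ lies between two successive convergents of the same parity. So there is a unique representation
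\[
(m,p)=x(q_k,p_k)+y(q_{k-1},p_{k-1}),\qquad k\ge1,\quad y\ge1,\quad0\le x<a_{k+1}y.
\]
Every pair of this form satisfies
\[
m\asymp yq_k,\qquad m|m\alpha-p|=\frac{(x+y\eta_k)(y\xi_k-x)}{\xi_k+\eta_k}\asymp y^2.
\]
Define
\[
G(\xi,\eta):=\sum_{y\ge1}\ \sum_{0\le x<\lfloor\xi\rfloor y}\frac{(\xi+\eta)^2}{(x+y\eta)^2(y\xi-x)^2}.
\]
This function is positive and continuous on the closure of the set of pairs $(\xi_k,\eta_k)$ that occur.

We claim that $\sum_{m\le q_n}w_m^2=\sum_{k\le n}G(\xi_k,\eta_k)+o(n)$. For fixed $y_0$, the terms with $y>y_0$ contribute $O(n/y_0^2)$ to each side; on the left this follows from \eqref{perscale}. The terms with $y\le y_0$ agree, except for $O_{y_0}(1)$ of them. This proves the claim.

We also have $\log q_n=\sum_{k\le n}\log\xi_k+O(1)$. Apply the ergodic theorem in the natural extension $\nu$ of the invariant measure equivalent to $\mu$. There $\xi=[a_1;a_2,\ldots]$ and $\eta=[0;a_0,a_{-1},\ldots]$, and the finite past $\eta_k$ is exponentially close to the infinite one. We obtain, almost surely,
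\begin{equation}\label{sigma}
\frac1{8\pi^2T}\sum_{m\le N}w_m^2\longrightarrow\sigma_K^2:=\frac{\int G(\xi,\eta)\,d\nu}{8\pi^2\int\log\xi\,d\nu}>0.
\end{equation}
By \eqref{freeze}, \eqref{perscale} and $\sin^{-2}\pi x=(\pi\|x\|)^{-2}+O(1)$, it follows that $\frac1{2T}\sum|c_m|^2\to\sigma_K^2$ almost surely.

\emph{The martingale.} Let $B=\lceil T^{1/4}\rceil$, $l_k=j_0+k(B+D^3)$ and $s_k=T+l_k+B+D$. For $k\ge0$ with $l_k+B\le j_1$, let $Y_k$ be the part of $Y(\mathbf c)$ with $e^{l_k}<m\le e^{l_k+B}$ and $w_m^*\ge1/T$. Let $V_k$ be the corresponding part of $\frac12\sum|c_m|^2$. By \eqref{perscale} we have $|Y_k|\ll B\log T$ and $V_k\ll B$. The omitted coefficients form an admissible family whose squared moduli sum to $O(T^{3/4}D^3)$. So Lemma \ref{lem_orth} with $s=0$ gives
\begin{equation}\label{rest}
\E\Bigl(Y(\mathbf c)-\sum_kY_k\Bigr)^2\ll T^{3/4}D^3,
\end{equation}
and $\sum V_k/T\to\sigma_K^2$ almost surely.

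The coefficients of $Y_k$ are $\F_{s_k}$-measurable, and its phases vary by $O(e^{-D})$ on each atom of $\F_{s_k}$. Hence $Y_k-\E[Y_k\mid\F_{s_k}]$ is negligible. Moreover $s_{k-1}\le T+l_k-2D^2$. Consider the martingale differences
\[
Z_k:=\E[Y_k\mid\F_{s_k}]-\E[Y_k\mid\F_{s_{k-1}}].
\]
By Lemma \ref{lem_orth}, both $Z_k-Y_k$ and $\E[Z_k^2-V_k\mid\F_{s_{k-1}}]$ are negligible. The variable $V_k$ is $\F_{s_{k-1}}$-measurable when $2(l_k+B)+D\le s_{k-1}$, which holds for all but $O(1)$ values of $k$. Therefore
\[
\frac1T\sum_k\E[Z_k^2\mid\F_{s_{k-1}}]\to\sigma_K^2\quad\text{in probability},\qquad|Z_k|\ll B\log T=o(\sqrt T).
\]
The martingale central limit theorem \cite[Corollary 3.1]{HH} shows that $\sum Z_k/\sqrt T$ tends to the centred normal law of variance $\sigma_K^2$. No nesting of the filtrations is needed, as the limiting variance is constant. Now \eqref{rest} and Lemma \ref{lem_exp}, in which $A\le K+4$, complete the proof.
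\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_cauchy}]
By Lemma \ref{lem_count}(a), the event $\G'=\G\cap\{A\le\sqrt T\}$ has probability tending to $1$. By Lemma \ref{lem_exp}, it suffices to show that $\E e^{itY(\mathbf c)/T}\to e^{-\kappa|t|}$.

Fix $\varepsilon>0$ and a Lipschitz function $\omega:[0,\infty)\to[0,1]$ which is $0$ on $[0,1]$ and $1$ on $[2,\infty)$. Write $\mathbf c=b+b'$ with $b_m=\omega(w_m^*/(\varepsilon T))c_m$. Lemma \ref{lem_orth}, together with Lemma \ref{lem_count}(b) summed over dyadic $R\gg1/(\varepsilon T)$, gives
\begin{equation}\label{small}
\E Y(b')^2\ll1+\E\sum_{e^{j_0}<m\le e^{j_1}}\tilde w_m^2\,\mathbf 1_{\{\tilde w_m\le3\varepsilon T\}}\ll\varepsilon T^2
\end{equation}
for large $N$.

On $\G'$ we may replace $\alpha_j$ by $\alpha$ in $Y(b)$, with a negligible error. Every $m$ that then contributes equals $kq$ for a reduced fraction $p/q$ with $w_q=k^2w_m\ge\varepsilon T$. On $\G'$ this forces $e^{j_0}<q<e^{j_1}W^{-3}$ and $k\le\sqrt W$. Hence the factor $e^{-m/M}$ and the limits on $m$ can be ignored. In the notation of Lemma \ref{lem_poisson}, we get on $\G'$
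\[
\frac{Y(b)}T=\sum_{(y,\theta)}F_\varepsilon(y,\theta)+o(1),\qquad F_\varepsilon(y,\theta):=\frac1{2\pi y}\sum_{k\ge1}\omega\Bigl(\frac1{\varepsilon k^2|y|}\Bigr)\frac{\sin2\pi k\theta}{k^2}.
\]
The function $F_\varepsilon$ is odd in $\theta$, continuous for $y\ne0$, and zero for $|y|\ge1/\varepsilon$. Lemma \ref{lem_poisson} therefore gives
\[
\E e^{itY(b)/T}\longrightarrow\exp\Bigl(-\frac6{\pi^2}\int_0^1\!\!\int_\R\bigl(1-\cos tF_\varepsilon(y,\theta)\bigr)\,dy\,d\theta\Bigr).
\]

Let $C(\theta)=\sum_{k\ge1}k^{-2}\sin2\pi k\theta$. This is the Clausen function, which is positive on $(0,1/2)$, so $\int_0^1|C|=7\zeta(3)/(4\pi)$. Also $\int_\R(1-\cos(a/y))\,dy=\pi|a|$. Since $|F_\varepsilon|\ll1/|y|$, dominated convergence shows that the exponent tends, as $\varepsilon\to0$, to
\[
-\frac6{\pi^2}\cdot\frac{|t|}2\cdot\frac{7\zeta(3)}{4\pi}=-\kappa|t|.
\]
Together with \eqref{small}, this proves the theorem.
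\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_dim}]
(1) Fix $t\in\R$, and let $\mathcal B$ be the event that $P_{N_k}(\alpha)\le N_k^t$ for infinitely many $k$. Each $\mu_u=(\phi_u)_*\mu$ is again self-similar. By Theorem \ref{thm_cauchy} and Fatou's lemma, $\mu_u(\mathcal B)$ is bounded below by a positive number that does not depend on $u$. L\'evy's zero--one law gives $\mu(\mathcal B)=1$. The inequality $P_{N_k}(\alpha)>N_k^t$ is treated in the same way.

(2) We return to the proof of Theorem \ref{thm_gauss}. There are $O(T^{3/4})$ differences $Z_k$, each of size $O(T^{1/4}\log T)$. By Azuma's inequality, the event $|\sum Z_k|\ge T^{9/10}$ is negligible. With \eqref{rest} and Chebyshev's inequality, this gives
\[
\mu_K\bigl\{|\log P_N-\tfrac12T|\ge3T^{9/10}\bigr\}\ll T^{-21/20}D^3.
\]
Since $\log N_k\gg k$, the Borel--Cantelli lemma applies. Thus $\mu_K(S_{\mathcal N})=1$, and $\dim_HS_{\mathcal N}\ge\dim_HE_K$ for every $K$.
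\end{proof}

\section{The expansion and the counting estimates}\label{expansion}

\begin{proof}[Proof of Lemma \ref{lem_exp}]
Put $\rho=e^{-1/M}$ and $g(y)=\log|2\sin\pi y|-\log|1-\rho e(y)|$. This function is even and has mean zero. From
\[
g(y)=-\frac12\log\Bigl(\rho+\frac{(1-\rho)^2}{4\sin^2\pi y}\Bigr)
\]
we see that $0\le g'(y)\ll y^{-1}(1+M^2y^2)^{-1}$ on $(0,1/2]$. With $\Delta(y)=\#\{n\le N:\|n\alpha\|\le y\}-2Ny$, we have
\[
\sum_{n\le N}g(n\alpha)=-\int_0^{1/2}\Delta(y)g'(y)\,dy.
\]

Let $k_0$ be minimal with $q_{k_0}>\min(N,1/y)$. The Ostrowski expansion splits $[1,N]$ into one block of length less than $q_{k_0}$, and at most $a_{k+1}$ blocks of length $q_k$ for each $k\ge k_0$ with $q_k\le N$. By the Denjoy--Koksma inequality, a block of length $q_k$ contributes at most $2$ to $|\Delta(y)|$. The short block contributes at most $2yq_{k_0}+2\ll a_{k_0}$. Since $a_{k+1}<w_{q_k}$, we obtain
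\[
|\Delta(y)|\ll\sum_{k\ge k_0-1,\ q_k\le N}w_{q_k},
\]
a sum of $O(\log(2+Ny))$ terms. We distinguish three ranges.
\begin{itemize}
\item If $y>W/M$, then $|\Delta(y)|\ll WT$. This range contributes $O(T/W)$.
\item If $1/(AN)\le y\le W/M$, then $q_{k_0-1}\ge M/(2W^2)\ge e^{j_1}W^{-3}$, so $|\Delta(y)|\ll AD^3$. This range contributes $O(AD^6)$.
\item If $y<1/(AN)$, then $\Delta(y)=-2Ny$, because the largest $q_k\le N$ satisfies $w_{q_k}\le A$. This range contributes $O(1)$.
\end{itemize}

It remains to expand
\[
\sum_{n\le N}\log|1-\rho e(n\alpha)|=\frac12\log\frac1{1-\rho}-\sum_{m\ge1}\frac{\rho^m}{2m}\,\frac{\sin((2N+1)\pi m\alpha)}{\sin\pi m\alpha}.
\]
The first term is $T/2+O(D^3)$. The terms with $m>e^{j_1}=2MT$ contribute $O(Ne^{-2T})$. Those with $m\le e^{j_0}$ contribute $O(AD^6)$ by \eqref{spacing}. In the remaining terms, the quotient of sines equals $\operatorname{Im}\bigl((\cot\pi m\alpha+i)e(Nm\alpha)\bigr)$. Replacing $\alpha$ by $\alpha_j$ in the cotangent costs $O(e^{-D}\sum_{m\le N}w_m^2)=O(1)$.
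\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_count}]
(a) We may assume $\varepsilon<1$. Let $\chi$ be a $(1/\varepsilon)$-Lipschitz function equal to $1$ on the disc of radius $\varepsilon$ and to $0$ outside the disc of radius $2\varepsilon$. Proposition \ref{bhz}, applied to $f_\chi$, gives
\[
\PP(\ell(\Lambda_j)\le\varepsilon)\ll\varepsilon^2+e^{-cj}.
\]
The event is empty if $\varepsilon<e^{-j}$, so the first bound follows. If $h\sim j$ and $w_h\ge V\ge1$, then $\ell(\Lambda_{j+\frac12\log V})\le eV^{-1/2}$. This gives the second bound.

(b) We may assume $R\ge1/(4W)$. If $h<h'$ are both counted, then
\begin{equation}\label{sep}
(h'-h)\,\|(h'-h)\alpha\|\ge1/(4W).
\end{equation}
Hence the count is always $O(1+W|I|Re^{-j})$, which settles the case $R>e^{2D^2}$.

Now let $R\le e^{2D^2}$. Each counted $h$ gives a vector of $\Lambda_j$ in the rectangle $[-eR,eR]\times e^{-j}I$. Cover this rectangle by $O(R|I|e^{-j}\eta^{-2})$ squares of side $\eta=e^{-3D^2}$. By \eqref{sep}, a square contains at most one of these vectors. Apply Proposition \ref{bhz} to $f_\chi$, where $\chi$ is a $(1/\eta)$-Lipschitz majorant of the indicator of a square with $\int\chi\ll\eta^2$. The square then meets $\Lambda_j$ with probability
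\[
\ll\eta^2+e^{5D^2}e^{-cj}\ll\eta^2 .
\]
Summing over the squares completes the proof.
\end{proof}

\section{Orthogonality of the phases}\label{orth}

For $L\in\{D,D^2\}$ and $h\sim j$ define
\[
\beta_L(h):=\max\{|\widehat\mu_u(Nh)|:u\text{ an atom of }\F_{T+j-L}\}.
\]
These are deterministic numbers. The supports of the measures involved have diameter $O(e^{L-T-j})$. So for each such atom,
\begin{equation}\label{perturb}
|\widehat\mu_u(Nh')|\le\beta_L(h)+O(e^{-L})\qquad\text{whenever }|h'-h|\ll he^{-2L}.
\end{equation}

\begin{lem}\label{lem_decay}
For $D^3/2\le j\le T$ and $L\in\{D,D^2\}$ we have
\[
\E\sum_{h\sim j}\tilde w_h\,\beta_L(h)\ll e^{-cL}.
\]
\end{lem}

\begin{proof}
In Case I, Lemma \ref{lem_kauf} in the Appendix gives $\beta_L(h)\ll e^{-cL}$ for every $h$, and we conclude by \eqref{total}.

In Case II we have $|\widehat\mu_u(Nh)|=|\widehat\mu(r_uNh)|$ and $r_uNh\asymp e^L$. The number $r_u$ is a product of $O(T)$ factors from $\{r_1,\ldots,r_d\}$, so it takes only $O(T^d)$ values. It therefore suffices to treat one value $r$.

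Divide $(e^{j-1},e^j]$ into intervals $I$ of length $\asymp e^{j-2L}$. On each of them $\widehat\mu(rNh)$ varies by $O(e^{-L})$, since $\mu$ has compact support. Summing Lemma \ref{lem_count}(b) over dyadic $R$ gives $\E\sum_{h\in I}\tilde w_h\ll WT|I|e^{-j}$. Hence, by \eqref{average} and the Cauchy--Schwarz inequality,
\[
\E\sum_{h\sim j}\tilde w_h|\widehat\mu(rNh)|\ll WT\Bigl(e^{-L}+e^{-j}\int_0^{e^j}|\widehat\mu(rNx)|\,dx\Bigr)\ll WT\bigl(e^{-L}+e^{-\gamma L/2}\bigr).
\]
The factor $WT^{d+1}$ is $e^{o(L)}$, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_orth}]
Let $m\sim j$ with $m>e^l$. Since $j\le T-D^3$, we have
\begin{equation}\label{levels}
\max(s,\,2j+D)\le T+j-2D^2.
\end{equation}
We may therefore condition first on $\F_{T+j-D}$, with respect to which $b_m$ is measurable. Using \eqref{freeze}, we get
\[
\E\bigl|\E[b_me(Nm\alpha)\mid\F_s]\bigr|\ll\beta_D(m)\,\E\tilde w_m.
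\]
Summing over $m$ and applying Lemma \ref{lem_decay} proves the first claim.

The variable $Y(b)^2-\frac12\sum|b_m|^2$ is a combination, with bounded coefficients, of the terms
\[
b_mb_{m'}\,e(\pm Nh\alpha),\qquad m'\le m,\quad h=m\pm m'>0,
\]
where $b_m$ or $b_{m'}$ may be conjugated. From $\|h\alpha\|\le\|m\alpha\|+\|m'\alpha\|$ and \eqref{freeze} we get
\begin{equation}\label{convolution}
|b_mb_{m'}|\ll\frac h{m'}\,\tilde w_h\,(\tilde w_m+\tilde w_{m'}).
\end{equation}
We divide the terms into three classes.

\emph{Class 1: $h\le e^{-D}m$.} Here $h/m'\ll e^{-D}$. By \eqref{convolution} and \eqref{total}, the absolute values of these terms sum to $O(e^{-D}W^2T^4)$.

\emph{Class 2: $m'\le e^{-2D}m$.} We condition on $\F_{T+j-D}$, where $m\sim j$, and use \eqref{perturb}. The contribution of this class to the $L^1$-norm is
\[
\ll\E\sum_{m,m'}\tilde w_m\tilde w_{m'}\bigl(\beta_D(m)+e^{-D}\bigr)\ll W^2T^4e^{-cD},
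\]
by \eqref{total} and Lemma \ref{lem_decay}.

\emph{Class 3: all other terms.} Let $m\sim j$ and $h\sim j'$, so that $j'\ge j-D$. By \eqref{levels} we may condition on $\F_{T+j'-D^2}$, and both coefficients are measurable at that level. In this class $h/m'\le2e^{2D}$. Summing \eqref{convolution} over the pairs with a given $h$, we find that the contribution is
\[
\ll e^{2D}WT^2\ \E\sum_{e^{j_0-D}<h\le2e^{j_1}}\tilde w_h\,\beta_{D^2}(h)\ll e^{2D}WT^3e^{-cD^2}.
\]

All three contributions are negligible.
\end{proof}

\section{The Poisson law}\label{poisson}

In this section we prove Lemma \ref{lem_poisson}. All intervals $I$ below lie in a fixed bounded set, on which implied constants may depend. For $j_0<j\le j_1$ let $\mathcal A_j(I)$ be the event that some reduced $p/q$ with $q\sim j$ satisfies $Tq(q\alpha-p)\in I$. Equivalently, $\Lambda_j$ has a primitive vector in the region
\[
\{(v_1,v_2):1/e<v_2\le1,\ Tv_1v_2\in I\},
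\]
whose area is $|I|/T$.

\subsection*{One event}
Two vectors within distance $1/W$ of this region have determinant $O(1/T)$. So a unimodular lattice has at most one primitive vector there. Approximate the indicator of the region from above and below by $W$-Lipschitz functions $\chi$, and apply \eqref{mixing} to $f_\chi^*$. By Lemma \ref{lem_count}(a), we have $\ell(\Lambda_{s/2})\ge1/W$ outside a negligible event. Hence
\begin{equation}\label{one}
\PP(\mathcal A_j(I)\mid\F_s)-\frac{6|I|}{\pi^2T}\quad\text{is negligible for }0\le s\le2j-D.
\end{equation}

Replacing $\alpha$ by $\alpha_j$ changes $Tq(q\alpha-p)$ by less than $1/W$. Apply \eqref{one} to the intervals of length $2/W$ centred at the endpoints of $I$. It follows that, outside a negligible event, $\mathcal A_j(I)$ and the corresponding fraction agree with their versions for $\alpha_j$. We may therefore treat them as $\F_{2j+D}$-measurable.

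\subsection*{Two events}
We claim that, up to a negligible error,
\begin{equation}\label{two}
\PP(\mathcal A_j(I)\cap\mathcal A_{j'}(I')\mid\F_s)\ll T^{-2}\qquad\text{for }j<j',\ 0\le s\le2j-D^2.
\end{equation}
If $j'\ge j+D$, we use \eqref{one} twice. If $j'\le j+3$, the events are disjoint by the determinant argument above.

In the remaining range, majorize the two indicators as before. The product of the majorants is a function of $\Lambda_j$ with Lipschitz norm $e^{O(D)}$. By \eqref{mixing}, its conditional expectation equals its Haar integral up to a negligible error. Lebesgue measure on $[0,1]$ is self-similar too, so the Haar integral may in turn be replaced by the Lebesgue integral over $\alpha\in[0,1]$.

For this last integral, there are $O(e^{2j})$ choices of the first fraction $p/q$. The second fraction differs from $p/q$ and lies within $O(e^{-2j}/T)$ of it. Fractions with denominators $O(e^{j'})$ are $\gg e^{-2j'}$ apart, so there are $O(e^{2j'-2j}/T)$ choices for it. Each pair contributes $O(e^{-2j'}/T)$. This proves \eqref{two}.

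\subsection*{Factorial moments}
Fix $r\ge1$, intervals $I_1,\ldots,I_r$ and integers $h_1,\ldots,h_r$. We show that
\begin{equation}\label{moments}
\sum_{j_0<k_1<\cdots<k_r\le j_1}\E\prod_{i=1}^r\mathbf 1_{\mathcal A_{k_i}(I_i)}\,e\bigl(h_iNq^{(i)}\alpha\bigr)\longrightarrow\frac1{r!}\prod_{i=1}^r\frac{6|I_i|}{\pi^2}\,\mathbf 1_{\{h_i=0\}},
\end{equation}
where $q^{(i)}$ is the denominator belonging to $\mathcal A_{k_i}(I_i)$. By Weyl's criterion, \eqref{moments} says that all factorial moment measures converge to those of the Poisson process. The lemma then follows by the method of moments.

First consider the tuples with some gap $k_{i+1}-k_i\le D^2$. Cut such a tuple at its gaps larger than $D^2$, obtaining $n<r$ clusters. Keep the first two events of one cluster that has more than one element, and the first event of every other cluster. By \eqref{one} and \eqref{two}, the probability is $O(T^{-n-1})$. There are $O(T^nD^{2r})$ such tuples, so they contribute $o(1)$.

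For each remaining tuple, repeated use of \eqref{one} shows that the intersection of the events has probability $\prod_i6|I_i|/(\pi^2T)$, up to a negligible error. There are $(1+o(1))T^r/r!$ of these tuples. This proves \eqref{moments} when all $h_i$ vanish.

Otherwise let $i$ be the largest index with $h_i\ne0$. We discard the $O(T^{r-1}D^2)$ tuples with $|2k_l-T-k_i|\le D^2$ for some $l>i$, since they contribute $o(1)$. Up to a negligible error, the product of the first $i$ factors is $\F_{T+k_i+D}$-measurable. So by \eqref{one}, the indicators with $2k_l>T+k_i+D^2$ can be replaced by constants, starting from the last one.

Put $h=|h_i|q^{(i)}$, and condition at the level used in the definition of $\beta_D(h)$. That level is $T+k_i-D+O(1)$, so all remaining indicators and denominators are already determined there. Since the gaps exceed $D^2$, the total frequency is $\pm Nh(1+O(e^{-D^2}))$. By \eqref{perturb}, the expectation is at most
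\[
\E\bigl[\mathbf 1_{\mathcal A_{k_i}(I_i)}\,\beta_D(h)\bigr]
\]
in absolute value, up to a negligible error. On $\G\cap\mathcal A_{k_i}(I_i)$ we have $\tilde w_h\ge w_{q^{(i)}}/h_i^2\ge1$. By Lemmas \ref{lem_count}(a) and \ref{lem_decay}, the last expectation is therefore negligible. Summing over at most $T^r$ tuples proves \eqref{moments}.\qed

\section*{Appendix. Kaufman's estimate on cylinders}

The argument is that of \cite{Kau,QR}. We include it because we need uniformity in the word $u$.

\begin{lem}\label{lem_kauf}
In Case I we have $|\widehat\mu_u(\xi)|\ll(r_u|\xi|)^{-c}$, uniformly in $u$ and $\xi\ne0$.
\end{lem}

\begin{proof}
Put $Q=(r_u|\xi|)^{1/4}$, which we may assume is large. Let $v$ run through the atoms of $\F_{2\log Q}$. Then $q_v\asymp Q$, and there are $\asymp Q^{2\delta}$ such words. We have $\widehat\mu_u(\xi)=\int F\,d\mu$, where
\[
F(x)=\sum_vg_v(x)\,e(\xi\phi_{uv}(x)),\qquad g_v=\frac{|\phi_{uv}'|^\delta}{\mu(\phi_u(E_K))}.
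\]
Here $|\phi_{uv}'(x)|=q_{uv}^{-2}(1+y_vx)^{-2}$, where $y_v\in[0,1]$ is the continued fraction whose digits are those of $uv$ in reverse order. Since $q_{uv}\asymp q_uq_v$, on $[0,1]$ we have
\[
|g_v|+|g_v'|\ll Q^{-2\delta},\qquad|\xi\phi_{uv}'|\asymp Q^2,\qquad|F|\ll1,\qquad|F'|\ll Q^2.
\]

For two words $v,v'$ put $\psi=\xi(\phi_{uv}-\phi_{uv'})$. Its derivative is a rational function of bounded degree, so it has $O(1)$ intervals of monotonicity. If the lengths of the words have different parity, then $|\psi'|\asymp Q^2$. Otherwise $|\psi'|\asymp Q^2|z|$, where
\[
z(x)=1+y_vx-\frac{q_{uv'}}{q_{uv}}(1+y_{v'}x).
\]
One of the two coefficients of $z$ has modulus at least $|y_v-y_{v'}|/2$. In both cases, for any $\eta\in(0,1)$ we have $|\psi'|\gg\eta Q^2|y_v-y_{v'}|$ outside an interval of length $O(\eta)$. The first derivative test, with the best choice of $\eta$, gives
\[
\int_0^1g_vg_{v'}\,e(\psi)\,dx\ll Q^{-4\delta}\bigl(1+Q^2|y_v-y_{v'}|\bigr)^{-1/2}.
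\]

The point $y_v$ lies in the cylinder interval of the reversal of $v$. Continuants are invariant under reversal. So these intervals have length $\asymp Q^{-2}$, measure $\gg Q^{-2\delta}$ and bounded overlap. Consequently, an interval of length $\rho\ge Q^{-2}$ contains $y_v$ for $O((\rho Q^2)^\delta)$ words $v$. Summing over dyadic $\rho$ and using $\delta>1/2$, we obtain
\[
\int_0^1|F|^2\,dx\ll\sum_{Q^{-2}\le\rho\le1}\rho^\delta(Q^2\rho)^{-1/2}\ll Q^{-1}.
\]

Since $|F'|\ll Q^2$, the set $\{|F|\ge\tau\}$ is covered by $O(Q\tau^{-3})$ intervals of length $\tau Q^{-2}$, for any $\tau\in(0,1)$. Its $\mu$-measure is therefore $O(\tau^{-3}Q^{1-2\delta})$. Taking $\tau=Q^{(1-2\delta)/4}$ gives $\int|F|\,d\mu\ll Q^{(1-2\delta)/4}$.
\end{proof}

\end{document}
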